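\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{quoted}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lic}{\mathbb{L}\mathrm{ic}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Cz}{C^{,\alpha,\beta}}
\newcommand{\Ct}{C^{2,\alpha,\beta}}
\newcommand{\Cf}{C^{4,\alpha,\beta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\title[The Fredholm alternative for cscK cone metrics]{A short proof of the Fredholm alternative for constant scalar curvature K\"ahler cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constant scalar curvature K\"ahler metrics, cone singularities, Lichnerowicz operator}

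\begin{document}

\begin{abstract}
We give a short proof of the Fredholm alternative of Keller and Zheng for the Lichnerowicz operator of a constant scalar curvature K\"ahler metric with cone angle less than $\pi$ along a smooth divisor. The hypotheses and the H\"older space $C^{4,\alpha,\beta}$ are theirs. The only result on cone metrics that we quote is Donaldson's theorem on the Laplacian. The regularity of the metric and that of the solution both follow from one elementary lemma on a Euclidean half-disc.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the linearised equation for constant scalar curvature K\"ahler (cscK) metrics with cone singularities. Keller and Zheng \cite[Theorem 1]{KZ} proved a Fredholm alternative for this equation and based their existence results on it. Our purpose is to give a short proof of that alternative.

Fix a compact connected K\"ahler manifold $X$ of dimension $n$, a smooth divisor $D$, and a model metric $\omega_D$ of cone angle $2\pi\beta$ along $D$. Put $M=X\setminus D$. The model metric and the H\"older spaces are recalled in Section \ref{spaces}. By a \emph{cscK cone metric with $\Ct$ potential} we mean a form $\omega=\omega_D+\ddb\varphi$ with $\varphi\in\Ct$ such that, on $M$,
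\begin{itemize}
\item $\omega$ is a smooth K\"ahler metric uniformly equivalent to $\omega_D$;
\item the scalar curvature $S$ of $\omega$ is constant.
\end{itemize}
Write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. The equation to be solved, for real functions on $M$, is
\begin{equation}\label{Lic}
\Lic(u):=\Delta^2u+u^{i\bar j}R_{i\bar j}=f .
\end{equation}
The H\"older exponent $\alpha\in(0,1)$ and the angle are subject throughout to the condition of \cite{KZ},
\begin{equation}\label{C}\tag{C}
0<\beta<\tfrac12,\qquad \alpha\beta<1-2\beta .
\end{equation}
It is useful to read this as $2+\alpha<1/\beta$.

\begin{thm}[Linear theory]\label{main}
Assume \eqref{C} and let $\omega$ be a cscK cone metric with $\Ct$ potential. Denote by $\cK$ the kernel of $\Lic$ in $\Cf$.
\begin{enumerate}
\item[(i)] The space $\cK$ is finite dimensional. The complex gradient of each $u\in\cK$ extends to a holomorphic vector field on $X$ tangent to $D$.
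\item[(ii)] Given $f\in\Cz$, equation \eqref{Lic} has a solution in $\Cf$ if and only if $\int_Mfv\,\omega^n=0$ for all $v\in\cK$.
\end{enumerate}
In particular, exactly one of two cases occurs.
\begin{itemize}
\item For each $f\in\Cz$ with $\int_Mf\omega^n=0$, equation \eqref{Lic} has a solution in $\Cf$, unique up to an additive constant.
\item Some $u\in\cK$ is not constant, and so generates a nonzero holomorphic vector field tangent to $D$.
\end{itemize}
\end{thm}

We comment on earlier work. The proof in \cite{KZ} develops Sobolev spaces and an $L^p$ estimate for cone metrics, solves a perturbed bi-Laplace equation weakly, and reaches $\Lic$ along a continuity path. It also takes three results from Li and Zheng \cite{LZ}: the $\Cf$ regularity of the metric, a fourth order Schauder estimate, and the description of the kernel. Their regularity theory rests on a long study of the weighted third and fourth derivatives, one component at a time. Zheng \cite{Zh} extended the scheme of \cite{KZ} to all angles, in a weaker space that controls only some of the fourth derivatives. Recently Zhang and Zhou \cite[Section 9]{ZZ} obtained the Fredholm property of the linearised equation by a compact perturbation argument. We use that principle too. What it leaves to be done for Theorem \ref{main} is the $\Cf$ regularity, and this is where our simplification lies.

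We use none of the results just listed. Besides classical elliptic theory and Riesz--Schauder theory, we quote only Donaldson's theorem that the Laplacian has index zero (Theorem \ref{Don}). In the coordinate $\zeta=(z^1)^\beta$, the space $\Ct$ turns out to be the ordinary $C^{2,\alpha}$ of a half-disc times a polydisc, so weights and connections disappear from the calculations. One lemma (Lemma \ref{boot}) then yields all the required derivatives. It is applied first to the Monge--Amp\`ere equation of $\omega$ and then to the Laplace equation.

Several of the devices are borrowed. The coordinate $\zeta$ appears in Brendle \cite{Br} and in Arezzo, Della Vedova and La Nave \cite{ADL}, who differentiate the Monge--Amp\`ere equation in it. Proposition \ref{hess} is essentially known: see \cite[Proposition A.1]{Br} for the decay of the normal Hessian, and de Borbon and Edwards \cite[Theorem 1.1]{dBE} for the H\"older estimate. We include a direct proof. Differentiating tangentially and recovering the normal derivative from the equation is a classical technique of boundary regularity, used for cone metrics in \cite{Br,LZ}. The argument for the Ricci potential in Proposition \ref{metric} is also found in \cite{LZ} and \cite[Lemma 2.3]{ZZ}.

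The paper is arranged as follows. Section \ref{second} sets up the function spaces and the second order theory. Section \ref{fourth} proves the fourth order regularity and then Theorem \ref{main}. Section \ref{remarks} collects some consequences of the proof.

\tableofcontents

\section{K\"ahler metrics with cone singularities}\label{second}

\subsection{H\"older spaces}\label{spaces}
Let $\omega_0$ be a smooth K\"ahler form on $X$, and let $s$ be a defining section of $D$, with a smooth Hermitian norm such that $|s|\le1$. The model metric is $\omega_D=\omega_0+\delta\ddb|s|^{2\beta}$ for a small $\delta>0$. A \emph{cone chart} is a coordinate polydisc $U$, with coordinates $z=(z^1,z')$, in which $D=\{z^1=0\}$. There $\omega_D$ is uniformly equivalent to the flat metric
\[
\omega_{cone}=\ddb\big(|z^1|^{2\beta}+|z'|^2\big),
\]
whose distance function we call $d$.

A function belongs to $\Cz$ if it is $C^\alpha$ away from $D$ and $\alpha$-H\"older for $d$ in cone charts. This is Donaldson's definition \cite{Do}, since his coordinates $(|z^1|^{\beta-1}z^1,z')$ are bi-Lipschitz for $d$. The \emph{weighted components} of a covariant tensor are its components in the coordinates $z$, multiplied by $|z^1|^{1-\beta}$ once for each index equal to $1$ or $\bar1$. The tensor belongs to $\Cz$ if its weighted components do. As in \cite{KZ},
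\begin{align*}
\Ct&=\{u\in C^2(M):\ u,\ \partial u,\ \partial\bar\partial u\in\Cz\},\\
\Cf&=\{u\in \Ct\cap C^4(M):\ \nabla_k\nabla_{\bar j}\nabla_iu,\ \nabla_{\bar l}\nabla_k\nabla_{\bar j}\nabla_iu\in\Cz\}.
\end{align*}
In the last definition $\nabla$ may be the connection of $\omega_{cone}$ (chart by chart), of $\omega_D$, or of $\omega$. We prove Theorem \ref{main} for all three choices. A subscript $0$ on a space means that $\int_Mu\,\omega^n=0$. Complex valued functions are handled through their real and imaginary parts.

\subsection{Flat coordinates}
Given a cone chart $U$, set
\[
\Psi(\zeta,z')=(\zeta^{1/\beta},z'),\qquad
\Omega=\{(\zeta,z'):\ \operatorname{Re}\zeta>0,\ \Psi(\zeta,z')\in U\},\qquad r=|\zeta| .
\]
Thus $\Omega$ is a half-disc times a polydisc, and $\Psi^*\omega_{cone}$ is Euclidean. In particular $\Psi$ does not increase distances.

On $\Omega$ the argument of $z^1$ sweeps out an interval of length $\pi/\beta>2\pi$, so $\Psi$ maps onto $U\setminus D$. Moreover any $x,y\in U\setminus D$ have preimages at distance at most $Cd(x,y)$. Indeed, if their arguments differ by less than $\pi/\beta-2\pi$, they have preimages at distance exactly $d(x,y)$. Otherwise $r(x)+r(y)\le Cd(x,y)$, and any preimages will do.

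Let $\cC^k$ be the algebra of functions on $\Omega$ whose ordinary $C^{k,\alpha}$ norm is finite on $\Psi^{-1}(U')$ for each polydisc $U'\Subset U$. Functions on $U\setminus D$ are identified with their pull-backs, which we call \emph{single-valued}. By the previous paragraph, a single-valued function is in $\cC^0$ exactly when it is locally in $\Cz$.

From now on, indices and partial derivatives in a cone chart refer to the \emph{flat coordinates} $(\zeta,z')$, with the index $1$ standing for $\zeta$. Condition \eqref{C} gives $\zeta^{1/\beta}\in\cC^2$. As this function is holomorphic, the chain rule shows:
\begin{equation}\label{smooth}
\parbox{0.82\textwidth}{if $\psi$ is a smooth function of $z$, then every derivative of $\psi$ involving $\partial_\zeta$ at most twice and $\partial_{\bar\zeta}$ at most twice lies in $\cC^0$. In particular $\psi\in\cC^2$.}
\end{equation}

\begin{lem}\label{tensor}
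Consider a covariant tensor on $U\setminus D$ with at most two holomorphic and at most two antiholomorphic indices. If its flat components lie in $\cC^0$, then it is locally in $\Cz$. The weighted components in which $1$ and $\bar1$ occur unequally often vanish on $D$.
\end{lem}

\begin{proof}
Take a component with $p$ indices $1$ and $q$ indices $\bar1$. Its flat version $T$ and its weighted version $\widetilde T$ satisfy
\[
T=\beta^{-p-q}E\,\widetilde T,\qquad E=e^{\sqrt{-1}(p-q)(1-\beta)\theta},\qquad \theta=\beta^{-1}\arg\zeta .
\]
This settles the case $p=q$. Suppose $p\ne q$. Since $\widetilde T$ is single-valued, rotating $\zeta$ through the angle $2\pi\beta$ multiplies $T$ by $e^{-2\pi\sqrt{-1}(p-q)\beta}$. This factor is not $1$, because $0<|p-q|\beta<1$. Letting $\zeta\to0$ gives $T(0,z')=0$, and hence $|T|\le Cr^\alpha$. Since $|E(x)-E(y)|\le C(|x-y|/r(y))^\alpha$, we obtain $\overline ET\in\cC^0$.
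\end{proof}

\begin{prop}\label{hess}
A single-valued function is locally in $\Ct$ if and only if it lies in $\cC^2$.
\end{prop}

\begin{proof}
One implication is Lemma \ref{tensor}. For the other, let $u\in\Ct$. The functions $h=u_{1\bar1}$ and $k=\sum_{j\ge2}u_{j\bar j}$ are in $\Cz$, and the Euclidean Laplacian $\sum_ju_{j\bar j}$ equals $h+k$. By classical regularity we need only work near a point of $D$, and we shrink $U$ as needed.

\emph{Step 1: normal expansion.} Fix $z'$ and put $y(t)=u(t,z')-h(0,z')|t|^{2\beta}$, where $t=z^1$ ranges over a disc $|t|<R$. For $t\neq0$,
\[
q(t):=\partial_t\partial_{\bar t}\,y=\beta^2|t|^{2\beta-2}\big(h(t,z')-h(0,z')\big)=O(|t|^{\gamma-2}),\qquad \gamma=(2+\alpha)\beta .
\]
Condition \eqref{C} says that $\gamma<1$. Consider the potential
\[
N(t)=\frac2\pi\int_{|\xi|<R}\log|1-t/\xi|\;q(\xi)\,dA(\xi).
\]
The integral of $\big|\log|1-1/\xi|\big|\,|\xi|^{\gamma-2}$ over $\mathbb C$ is finite, because $0<\gamma<1$. By scaling, $|N(t)|\le C|t|^\gamma$. The function $y-N$ is bounded and harmonic on the punctured disc. It is therefore harmonic on the disc, and equals $u(0,z')+O(|t|)$. Since $|t|^\gamma=r^{2+\alpha}$, we get, uniformly in $z'$,
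\[
u=u(0,z')+h(0,z')\,r^2+O(r^{2+\alpha}).
\]

\emph{Step 2: tangential expansion.} Letting $z^1\to0$ shows that the Laplacian of $u|_D$ is $k|_D\in C^\alpha$, in the sense of distributions. Thus $u|_D\in C^{2,\alpha}$. For $p\in D$, let $Q_p$ be the sum of $h(p)|\zeta|^2$ and the second order Taylor polynomial of $u|_D$ at $p$. Then
\begin{equation}\label{taylor}
|u-Q_p|\le C\,d(\cdot,p)^{2+\alpha},\qquad \sum_j(u-Q_p)_{j\bar j}=(h+k)-(h+k)(p).
\end{equation}
The Hessian of the quadratic polynomial $Q_p$ is a constant matrix $H(p)$, which is a $C^\alpha$ function of $p$.

\emph{Step 3: interior estimate.} Let $x=(\zeta,z')\in\Omega$ and $p_x=(0,z')$. The map $\Psi$ extends to the Euclidean ball $B(x,r/2)$, where $r=r(x)$. Apply the interior Schauder estimate \cite[Theorem 4.6]{GT} to $u-Q_{p_x}$ on this ball. By \eqref{taylor} it gives
\[
|\operatorname{Hess}u(x)-H(p_x)|\le Cr^\alpha,\qquad [\operatorname{Hess}u]_{C^\alpha(B(x,r/8))}\le C .
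\]
If $|x-y|<r(x)/8$, the second bound gives $|\operatorname{Hess}u(x)-\operatorname{Hess}u(y)|\le C|x-y|^\alpha$. Otherwise $r(x)+r(y)\le C|x-y|$, and the same inequality follows from the first bound at $x$ and at $y$, together with the H\"older continuity of $H$. As $\Omega$ is convex, $u\in\cC^2$.
\end{proof}

In a cone chart, $\omega_D$ has a potential $\phi_D=\psi_1+\psi_2|\zeta|^2$, with $\psi_1,\psi_2$ smooth functions of $z$. By \eqref{smooth} and Proposition \ref{hess}, the potential $\phi=\phi_D+\varphi$ of $\omega$ lies in $\cC^2$. The matrix $g_{i\bar j}=\phi_{i\bar j}$ is uniformly positive, so
\[
g_{i\bar j},\ g^{i\bar j},\ 1/g^{1\bar1}\in\cC^0 .
\]

\subsection{The Laplace equation with conical singularities}
Here is the result that we quote. See \cite[Section 4]{Do}; it is recorded in this form at the end of \cite[Section 3]{Br}.

\begin{quoted}[Donaldson]\label{Don}
Let $0<\alpha<\min(1,1/\beta-1)$. If $\omega$ is a K\"ahler metric of class $\Cz$ uniformly equivalent to $\omega_D$, then $\Delta:\Ct\to\Cz$ is Fredholm of index zero.
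\end{quoted}

In those references, the weighted components of $\partial u$, $\partial\bar\partial u$ and $\omega$ with exactly one normal index are required to vanish on $D$. For us this is automatic, by Proposition \ref{hess} and Lemma \ref{tensor}.

\begin{lem}\label{stokes}
\begin{enumerate}
\item[(a)] If $Y$ is a $C^1$ vector field on $M$ with $|Y|_\omega$ and $\operatorname{div}Y$ bounded, then $\int_M\operatorname{div}Y\,\omega^n=0$.
\item[(b)] A bounded function $y\in C^2(M)$ with $\Delta y\ge0$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
We use the standard cutoffs $\chi_\epsilon=\max(0,1+\epsilon\log|s|^2)$. They are Lipschitz, have compact support in $M$, and increase to $1$ as $\epsilon\to0$. In a cone chart, $|\nabla\chi_\epsilon|\le C\epsilon/r$, and $\chi_\epsilon$ vanishes for $r\le ce^{-\beta/(2\epsilon)}$. The volume form is comparable to $r\,dr\,d\theta$ times the volume form of $D$. Hence $\int_M|\nabla\chi_\epsilon|^2\omega^n=O(\epsilon)$.

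For (a), let $\epsilon\to0$ in $\int\chi_\epsilon\operatorname{div}Y=-\int Y(\chi_\epsilon)$. For (b), we may assume $y\ge0$. Integrating by parts in $\int\chi_\epsilon^2\,y\Delta y\ge0$ gives $\int\chi_\epsilon^2|\nabla y|^2\le4\int y^2|\nabla\chi_\epsilon|^2\to0$.
\end{proof}

\begin{prop}\label{laplace}
\begin{enumerate}
\item[(a)] The map $\Delta:\Ct_0\to\Cz_0$ has a bounded inverse $G$.
\item[(b)] If $w\in C^2(M)$ is bounded and $\Delta w\in\Cz$, then $w\in\Ct$.
\item[(c)] If $w\in\cC^1$ is single-valued, is $C^2$ on $U\setminus D$, and satisfies $\Delta w\in\cC^0$, then $w\in\cC^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{stokes}, the kernel of $\Delta$ on $\Ct$ consists of the constants, and its range lies in $\Cz_0$. Theorem \ref{Don} now gives (a).

For (b), let $c$ be the mean of $\Delta w$ and put $y=w-G(\Delta w-c)$. Then $y$ is bounded and $\Delta y=c$. Lemma \ref{stokes}(b) applies to $y$ or to $-y$, so $y$ is constant.

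For (c), take $\chi\in C_c^\infty(U)$. By \eqref{smooth} and the product rule, $\Delta(\chi w)\in\cC^0$. Apply (b) to $\chi w$, and then Proposition \ref{hess}.
\end{proof}

\section{The Lichnerowicz equation with cone singularities}\label{fourth}

\subsection{Differentiating near the divisor}
Let $a,b$ range over $1,\dots,n,\bar1,\dots,\bar n$. An index is \emph{tangential} if it is neither $1$ nor $\bar1$. Tangential derivatives of single-valued functions are single-valued, so Proposition \ref{laplace}(c) is available for them. Call a multi-index $I$ \emph{admissible} if it is a single index, a pair of tangential indices, or a pair $k\bar l$ with $1\le k,l\le n$.

\begin{lem}\label{boot}
Let $m\in\{1,2\}$, and let $u\in\cC^2$ be single-valued and $C^4$ on $U\setminus D$. Suppose that $\Delta(u_I)\in\cC^0$ for all admissible $I$ with $|I|\le m$. Then $u_{i\bar jI}\in\cC^0$ for all $i,j$ and all admissible $I$ with $|I|=m$.
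\end{lem}

\begin{proof}
If $a$ is tangential, then $u_a\in\cC^1$, and Proposition \ref{laplace}(c) gives $u_a\in\cC^2$. If $m=2$ and $b$ is also tangential, the same step applied to $u_{ab}\in\cC^1$ gives $u_{ab}\in\cC^2$. Therefore every derivative of order $m+2$ with at least $m$ tangential indices lies in $\cC^0$.

Any other derivative in the statement can be written, after reordering its indices, as $u_{1\bar1I}$ with $I$ admissible. Now
\[
g^{1\bar1}u_{1\bar1I}=\Delta(u_I)-\sum_{(i,j)\neq(1,1)}g^{i\bar j}u_{i\bar jI},
\]
and each derivative in the sum has more tangential indices than $u_{1\bar1I}$. Descending induction on the number of tangential indices completes the proof.
\end{proof}

\subsection{Regularity of the metric and of the solutions}

\begin{prop}\label{metric}
The Ricci form of $\omega$ is in $\Cz$. For every admissible $I$, the functions $(g_{i\bar j})_I$ and $(g^{i\bar j})_I$ lie in $\cC^0$.
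\end{prop}

\begin{proof}
Put $F=\log\det(\phi_{i\bar j})$, so that $R_{i\bar j}=-F_{i\bar j}$ and $\Delta F=-S$. The function $P=\log(|s|^{2-2\beta}\omega^n/\omega_0^n)$ is smooth and bounded on $M$. In a cone chart it differs from $F$ by a smooth function of $z$. As $S$ is constant, \eqref{smooth} gives $\Delta P\in\Cz$. By Proposition \ref{laplace}(b), $P\in\Ct$, and so $F\in\cC^2$. The first claim follows from Lemma \ref{tensor}.

Differentiating the definition of $F$ gives
\[
\Delta(\phi_a)=F_a,\qquad \Delta(\phi_{ab})=F_{ab}-(g^{i\bar j})_b\,\phi_{i\bar ja}.
\]
By the first identity, Lemma \ref{boot} applies to $\phi$ with $m=1$. So the first derivatives of $g_{i\bar j}$, and hence those of $g^{i\bar j}$, are in $\cC^0$. By the second identity, the lemma now applies with $m=2$. This proves the claim for $g_{i\bar j}$, and the formula for the derivatives of an inverse matrix proves it for $g^{i\bar j}$.
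\end{proof}

We shall solve \eqref{Lic} in the space
\[
\cE=\{u\in\Ct:\ \Delta u\in\Ct\}.
\]
Its elements are $C^{4,\alpha}$ on $M$, by classical regularity.

\begin{prop}\label{reg}
We have $\cE\subset\Cf$.
\end{prop}

\begin{proof}
Let $u\in\cE$ and $v=\Delta u$. In a cone chart $u,v\in\cC^2$, and
\begin{align*}
\Delta(u_a)&=v_a-(g^{i\bar j})_au_{i\bar j},\\
\Delta(u_{ab})&=v_{ab}-(g^{i\bar j})_{ab}u_{i\bar j}-(g^{i\bar j})_au_{i\bar jb}-(g^{i\bar j})_bu_{i\bar ja}.
\end{align*}
In view of Proposition \ref{metric}, Lemma \ref{boot} applies to $u$, first with $m=1$ and then with $m=2$. Hence $u_{i\bar jk}$, $u_{i\bar j\bar l}$ and $u_{i\bar jk\bar l}$ lie in $\cC^0$.

For each of the three connections in Section \ref{spaces}, the Christoffel symbols $\Gamma$ in flat coordinates and their derivatives $\partial_{\bar l}\Gamma$ lie in $\cC^0$. For $\omega_{cone}$ they vanish, for $\omega_D$ this follows from \eqref{smooth}, and for $\omega$ from Proposition \ref{metric}. Therefore
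\begin{align*}
T_{i\bar jk}:=\nabla_k\nabla_{\bar j}\nabla_iu&=u_{i\bar jk}-\Gamma_{ki}^pu_{p\bar j},\\
\nabla_{\bar l}\nabla_k\nabla_{\bar j}\nabla_iu&=\partial_{\bar l}T_{i\bar jk}-\overline{\Gamma_{lj}^q}\,T_{i\bar qk}
\end{align*}
lie in $\cC^0$. Lemma \ref{tensor} finishes the proof.
\end{proof}

\subsection{The Fredholm alternative}
From here on $\nabla$ is the connection of $\omega$, and $\nabla^{2,0}u$ denotes the tensor $\nabla_i\nabla_ju$. Put $\cR u=u^{i\bar j}R_{i\bar j}$. The weights cancel in this contraction, so $\cR:\Ct\to\Cz$ is bounded by Proposition \ref{metric}. The classical identity of Lichnerowicz survives on $M$.

\begin{lem}\label{ibp}
For $u\in\cE$ and $v\in\Ct$,
\[
\int_Mv\,\Lic(u)\,\omega^n=\int_M\langle\nabla^{2,0}u,\nabla^{2,0}v\rangle\,\omega^n .
\]
\end{lem}

\begin{proof}
Compute in a unitary frame, summing over repeated indices. The Ricci identity gives
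\[
\xi_i:=\nabla_{\bar j}\nabla_j\nabla_iu=(\Delta u)_i+R_{i\bar j}u_j .
\]
As $S$ is constant, the Bianchi identity gives $\nabla_{\bar i}\xi_i=\Lic(u)$. So the form $\eta_j=v\,\xi_j-v_{\bar i}\nabla_j\nabla_iu$ satisfies
\[
\nabla_{\bar j}\eta_j=v\,\Lic(u)-\langle\nabla^{2,0}u,\nabla^{2,0}v\rangle .
\]
By Propositions \ref{hess} and \ref{metric}, the tensors $\nabla^{2,0}u$, $\nabla^{2,0}v$ and $\xi$ are bounded, and so is $\Lic(u)$. Apply Lemma \ref{stokes}(a) to the vector field dual to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\in\Cf$ solves \eqref{Lic} with $f\in\Cz$. Then $\Delta(\Delta u)=f-\cR u\in\Cz$, so $u\in\cE$ by Proposition \ref{laplace}(b). Together with Proposition \ref{reg}, this shows that the solutions in $\Cf$ are exactly the solutions in $\cE$. In particular $\cK$ is the kernel of $\Lic$ on $\cE$.

Let $u\in\cK$. Lemma \ref{ibp} with $v=u$ gives $\nabla^{2,0}u=0$. Since $u$ is real, its complex gradient $V=g^{i\bar j}u_{\bar j}\partial_i$ is holomorphic on $M$. Also $|V|_\omega$ is bounded. In the coordinates $z$ this means that $|V^1|\le C|z^1|^{1-\beta}$ and $|V^j|\le C$ for $j\ge2$. So $V$ extends holomorphically to $X$, with $V^1=0$ on $D$. It vanishes identically only if $u$ is constant.

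By Proposition \ref{laplace}(a), $G^2$ is a bijection from $\Cz_0$ to $\cE_0$. By Lemma \ref{ibp} with $v=1$, the operator
\[
\Lic\circ G^2=\mathrm{Id}+(\cR G)\,G
\]
maps $\Cz_0$ to itself. Here $\cR G$ is bounded. The last factor $G$ is compact on $\Cz_0$ by the Arzel\`a--Ascoli theorem, since the $\Ct$ norm controls the gradient and $\alpha<1$. By Riesz--Schauder theory, $\cK_0$ is finite dimensional and $\Lic(\cE)$ has codimension $\dim\cK_0$ in $\Cz_0$. As $\cK=\mathbb R\oplus\cK_0$, this completes the proof of (i).

Finally, $\nabla^{2,0}v=0$ for $v\in\cK$. By Lemma \ref{ibp}, $\Lic(\cE)$ is therefore contained in the $L^2$ orthogonal complement of $\cK_0$ in $\Cz_0$. The two spaces have the same finite codimension, so they coincide. This is (ii). The two cases at the end of the theorem are $\cK=\mathbb R$ and $\cK\ne\mathbb R$.
\end{proof}

\section{Further remarks}\label{remarks}

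\begin{rem}
For $f$ orthogonal to $\cK$, let $u$ be the solution orthogonal to $\cK$. The proof shows that $f\mapsto u$ is continuous from $\Cz$ to $\Ct$. The closed graph theorem then gives $|u|_{\Cf}\le C|f|_{\Cz}$, the estimate needed for the implicit function theorem. The geometric applications in \cite{KZ} are not revisited here.
\end{rem}

\begin{rem}
The regularity theorem of \cite{LZ} for the metric is a by-product. By Proposition \ref{metric} and \eqref{smooth}, the last paragraph of the proof of Proposition \ref{reg} applies to $\varphi=\phi-\phi_D$. Hence $\varphi\in\Cf$.
\end{rem}

\end{document}
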